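# Stability of radiative shock profiles from a single energy inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Nguyen, Plaza and Zumbrun that small radiative shocks of general hyperbolic–elliptic systems are orbitally stable in $L^1\cap H^4$, with heat-kernel decay rates and a bounded shift. The linearized flux of an arbitrary perturbation solves the same linear equation as the antiderivative of a zero-mass perturbation. One energy inequality for that equation then yields all the decay rates. No Evans function, resolvent kernel or Green function bound is used.

## 1. Introduction

Consider
$$u_t+f(u)_x+Lq_x=0,\qquad -q_{xx}+q+g(u)_x=0,\qquad x\in\mathbb R,\tag{1.1}$$
where $u$ lies in an open set $\mathcal U\subset\mathbb R^n$, $q$ and $g$ are scalar, and $L$ is a constant column vector. Put $A=Df$ and $B=Dg$. We assume the following throughout $\mathcal U$.

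* **(S0)** $f,g\in C^6$.
* **(S1)** There is a symmetric positive definite $A_0(u)$ such that $A_0A$ is symmetric and $A_0LB$ is symmetric, positive semidefinite and of rank one.
* **(S2)** No eigenvector of $A$ lies in $\ker LB$.
* **(GN)** The $i$-th field is genuinely nonlinear: $\nabla a_i\cdot r_i\ne0$. Here $a_1\le\dots\le a_n$ and $r_j$ are the eigenvalues and right eigenvectors of $A$.

A *radiative $i$-shock* is an admissible travelling wave $(U,Q)(x-\sigma t)$ in the sense of [11, 12], with limits $(u_\pm,0)$ satisfying
$$f(u_+)-f(u_-)=\sigma(u_+-u_-),\qquad a_i(u_+)<\sigma<a_i(u_-).$$
Small amplitude means that $|U-u_*|\le\varepsilon$ for a fixed state $u_*\in\mathcal U$ and a small $\varepsilon$. We work in the frame of the shock, replacing $f$ by $f-\sigma u$, so that $\sigma=0$.

**Theorem.** *There is $\varepsilon_0>0$ such that every radiative $i$-shock with $\varepsilon\le\varepsilon_0$ has the following property. If $E_0=\|\tilde u_0-U\|_{L^1\cap H^4}$ is small enough, then (1.1) has a unique global solution $(\tilde u,\tilde q)$ with initial value $\tilde u_0$ and $\tilde u-U\in C([0,\infty);H^4)$. There is a $C^1$ function $\alpha$ with $\alpha(0)=0$ such that, for all $t\ge0$ and $2\le p\le\infty$,*
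$$\begin{aligned}
\|\tilde u-U(\cdot-\alpha)\|_{L^p}+\|\tilde q-Q(\cdot-\alpha)\|_{W^{1,p}}&\le C_UE_0(1+t)^{-\frac12(1-\frac1p)},\\
\|\tilde u-U(\cdot-\alpha)\|_{H^4}+\|\tilde q-Q(\cdot-\alpha)\|_{H^5}&\le C_UE_0(1+t)^{-1/4},\\
|\alpha(t)|+(1+t)^{1/2}|\dot\alpha(t)|&\le C_UE_0 .
\end{aligned}$$

This is the main theorem of [16]. Its other hypotheses (simplicity of $a_i$, positive diffusion, and the Evans condition (D)) need not be assumed.

The regularity printed in [16] is $f,g\in C^2$, which cannot be meant literally. The $H^5$ bound at $t=0$ already forces $g(\tilde u_0)-g(U)\in H^4_{\rm loc}$, and this fails for general $g\in C^2$. We take $C^6$, which gives the quadratic $H^4$ bound on Taylor remainders that is also used in [16].

### Previous results

The profiles were constructed by Lattanzio, Mascia and Serre [11, 12]. Stability for $n=1$ is due to Kawashima and Nishibata [9] and to Lattanzio, Mascia, Nguyen, Plaza and Zumbrun [10]. Lin, Coulombel and Goudon [13] treated zero-mass perturbations for the radiative Euler equations.

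To my knowledge, the only proof of the theorem is that of Nguyen, Plaza and Zumbrun [16], by the pointwise semigroup method [15, 18]. It constructs the resolvent kernel of an ODE that is singular where $a_i(U)=0$. It then requires two Evans functions, pointwise Green function bounds, separate middle and high frequency estimates, and a proof of spectral stability.

Recent energy methods give different conclusions. Cheng and Eun [3] prove stability of composite waves for the radiative Euler equations, without rates or boundedness of the shift. For Navier–Stokes–Fourier shocks with $H^2$ data, Chen and Wang [2] obtain the $L^\infty$ rate $t^{-1/4}$. They use the related idea of controlling the solution through its time derivative.

### What is new

The contribution is the proof. Write $\partial=\partial_x$, and let $K=(1-\partial^2)^{-1}$, which is convolution with $\frac12e^{-|x|}$. With $A$ and $B$ evaluated at $U$, set
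$$\mathcal Fu=Au-L\partial K(Bu),\qquad \mathcal M=\mathcal F\partial .$$
Then $\mathcal F$ is the linearized flux, and the profile equations say that $Q=-K(BU')$ and $\mathcal FU'=0$. The shifted perturbation solves $u_t+(\mathcal Fu)_x=\dot\alpha U'+N_x$ with $N$ quadratic. Hence $z=\mathcal Fu$ solves
$$z_t+\mathcal Mz=\mathcal MN.\tag{1.2}$$
The term $\dot\alpha U'$ has disappeared, and $\mathcal M$ is the operator of the classical integrated equation, although $u$ may have any mass. The proof rests on four facts.

1. $\mathcal M$ satisfies an energy inequality (§3).
2. $z$ controls $u$ modulo $U'$, by a scalar estimate that is insensitive to the singular point (§4).
3. These two facts imply all the linear decay rates (§5).
4. Once $u$ decays (§6), one test function bounds $\alpha$ (§7).

Several ingredients are borrowed. The energy inequality combines Goodman's weights [4] with the Shizuta–Kawashima compensator [17], as is done for eigenfunctions in [5] and [16, Appendix A]. The link between flux and integrated variables is known in Evans function computations [1]. The scalar reduction of the profile comes from [11, 12], the bootstrap with a damping estimate from [15], and the definition of the shift by an ODE from [7]. Locating the shock by conservation of mass goes back to Liu [14].

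### Results used without proof

Besides textbook tools (Sobolev and Moser inequalities, Friedrichs' lemma), we use two results.

* **(E1)** Symmetrizable quasilinear hyperbolic systems on $\mathbb R$ are locally well posed in $H^4$, with a uniform existence time for small data. Linear ones with time-independent $W^{5,\infty}$ coefficients generate $C_0$-semigroups on $H^k$, $1\le k\le5$. Both statements allow nonlocal terms of order zero, such as $Lq_x=L(1-K)g(u)$. See [6, 8].
* **(E2)** If $F$ is strictly convex, $\tau_+<\tau_-$ and $F(\tau_\pm)=0$, then the scalar model $\tau_t+F(\tau)_x+q_x=0$, $-q_{xx}+q+\tau_x=0$ has only one admissible stationary profile from $\tau_-$ to $\tau_+$, up to translation [11, §2].

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the product and norm of $L^2$, $\|\cdot\|_p$ for the $L^p$ norm, and a prime for $d/dx$. The constants $c,C>0$ are independent of $\varepsilon$ and of the profile. The constants implicit in $\lesssim$ may depend on the profile.

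## 2. Preliminaries

### Linear algebra

By (S1), $A$ is diagonalizable. An eigenspace of dimension at least two would meet $\ker B$, so by (S2) all eigenvalues are simple. The Lax inequalities then give $a_i=O(\varepsilon)$ and $|a_j|\ge c$ for $j\neq i$, at states within $O(\varepsilon)$ of $u_*$.

Since $(A_0L)B$ is symmetric, semidefinite and nonzero, $A_0L$ is a positive multiple of $B^T$. Rescale $A_0$ so that $A_0L=B^T$. Choose the $r_j$ orthonormal for $A_0$, with $b_j:=Br_j>0$, and let $l_j=r_j^TA_0$ be the dual basis. Then
$$A_0=\sum_j l_j^Tl_j,\qquad A_0L=B^T,\qquad l_jL=Br_j=b_j>0.\tag{2.1}$$
The last condition and $l_jr_j=1$ determine $r_j$ and $l_j$. So these vectors, and $A_0$, are $C^5$ functions of $u$. Changing the signs of $L,g,q$ if necessary, we may assume $\nabla a_i\cdot r_i>0$.

Let $J$ be the value at $u_*$ of the skew-symmetric matrix
$$\sum_{j\ne k}\frac{2b_jb_k}{a_j-a_k}\,l_j^Tl_k .$$
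Symmetrizing in $j,k$ gives $\xi\cdot JA\xi=\sum_jb_j^2(l_j\xi)^2-(B\xi)^2$ at $u_*$. Hence, near $u_*$,
$$\xi\cdot JA\xi\ge c|\xi|^2-(B\xi)^2\qquad(\xi\in\mathbb R^n).\tag{2.2}$$

### The profile

The map $\Phi(u,q)=(f(u)+Lq,\,g(u))$ has Jacobian determinant $-b_i^2\prod_{j\ne i}a_j+O(\varepsilon)$ at $(u_*,0)$. It is therefore a diffeomorphism on a fixed neighbourhood of that point. Define $V(\tau)$ and $F(\tau)$ by
$$\Phi\big(V(\tau),-F(\tau)\big)=(f(u_-),\tau).$$
Differentiating gives
$$AV_\tau=LF_\tau,\qquad BV_\tau=1.\tag{2.3}$$
Thus $a_j\,l_jV_\tau=b_jF_\tau$ for every $j$. Let $\tau=g(u_*)+O(\varepsilon)$. Taking $j=i$ gives $F_\tau=O(\varepsilon)$, so $l_jV_\tau=O(\varepsilon)$ for $j\ne i$. Consequently
$$V_\tau=r_i/b_i+O(\varepsilon),\qquad a_i(V)_\tau\ge c,\qquad F_{\tau\tau}=(a_i\,l_iV_\tau/b_i)_\tau\ge c.\tag{2.4}$$

Put $\tau_\pm=g(u_\pm)$. Then $F(\tau_\pm)=0$, and $\tau_+<\tau_-$ by the Lax inequalities. With $\tau=g(U)$, the profile equations become
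$$U=V(\tau),\qquad Q=-F(\tau),\qquad \tau'=F(\tau)-F(\tau)''.\tag{2.5}$$
This is the scalar problem of (E2).

**Lemma 1.** *For small $\varepsilon$, $U'$ decays exponentially and*
$$|\partial^kU|\le C|U'|\ \ (1\le k\le5),\qquad \|U'\|_1+\|U'\|_\infty\le C\varepsilon,\qquad a_i(U)'\le-c|U'|.\tag{2.6}$$
*Moreover $Q>0$, and the functions $\mu=F_\tau(g(U))$ and $\rho=Q'/Q$ lie in $W^{4,\infty}$ and satisfy*
$$\mu\rho\ge0,\qquad|\mu'|\le\tfrac14,\qquad\rho(+\infty)<0<\rho(-\infty).\tag{2.7}$$

*Proof.* By (E2), it suffices to construct one solution of (2.5) with these properties. Put
$$d=\tau_--\tau_+=O(\varepsilon),\qquad\tau=\tau_++d\,y,\qquad F(\tau)=d^2G(y).$$
Then $G$ is uniformly bounded in $C^6[0,1]$, is negative on $(0,1)$, and has simple zeros at $0$ and $1$. We seek $y(x)$ solving
$$y'=d\,G(y)\,(1+\chi(y)).\tag{2.8}$$
With $P=d^2GG_y$, equation (2.5) becomes
$$\chi+P\chi_y=\frac{\chi^2}{1+\chi}-P_y(1+\chi).\tag{2.9}$$
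The flow $X_s$ of the vector field $-P$ preserves $[0,1]$, and $\|X_s\|_{C^4}\le Ce^{Cd^2s}$. So $h\mapsto\int_0^\infty e^{-s}h\circ X_s\,ds$ is a right inverse of $1+P\partial_y$, uniformly bounded on $C^4[0,1]$. The contraction principle now solves (2.9) with $\|\chi\|_{C^4}\le Cd^2$.

The solution of (2.8) with $y(0)=\frac12$ decreases from $1$ to $0$, converges exponentially, and satisfies $|\partial^ky|\le C|y'|$ for $1\le k\le5$. Together with (2.4), this gives (2.6). Finally, $Q=-d^2G(y)$, $\mu=dG_y(y)$ and $\rho=\mu(1+\chi(y))$, which gives (2.7). ∎

From now on $A,B,A_0,a_j,l_j$ are evaluated at $U(x)$ unless another argument is shown. By (2.6), $\mathcal F$ is bounded on $H^k$ for $0\le k\le5$, and
$$\|[\partial^j,\mathcal F]v\|_{H^1}\le C\varepsilon\|v\|_{H^j}\qquad(1\le j\le4).\tag{2.10}$$

## 3. The energy inequality

**Proposition 2.** *For small $\varepsilon$ and $1\le k\le4$, there is an inner product $(\cdot,\cdot)_k$ on $H^k$, equivalent to the usual one uniformly in $\varepsilon$, such that*
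$$(\mathcal Mw,w)_k\ge c\|w_x\|_{H^{k-1}}^2\qquad(w\in H^{k+1}).\tag{3.1}$$

*Proof.* Put $\omega=|U'|$ and $S=\sum_js_jl_j^Tl_j$, where
$$s_i=1,\qquad s_j=1-M\operatorname{sgn}(a_j)\int_{-\infty}^x\omega\quad(j\ne i).$$
We will choose $M$ large, $\eta>0$ small, and then $\varepsilon$ small. In particular $\frac12\le s_j\le2$. Define
$$(v,w)_1=\langle Sv,w\rangle+\langle A_0v_x,w_x\rangle+\eta\langle Jv,w_x\rangle.$$
This form is symmetric because $J$ is constant and skew. For small $\eta$ it is equivalent to the $H^1$ product. Let $Y=Bw_x$, so that $\mathcal Mw=Aw_x-L\partial KY$. We estimate the three terms of $(\mathcal Mw,w)_1$.

*First term.* Write $w_j=l_jw$ and $w^\perp=(w_j)_{j\ne i}$. Integration by parts and (2.6) give
$$\begin{aligned}\langle SAw_x,w\rangle&=\sum_j\int\Big(-\tfrac12(s_ja_j)'w_j^2-s_ja_jw_j\,l_j'w\Big)\\&\ge\int\omega\Big(cw_i^2+(cM-C)|w^\perp|^2-C|w^\perp||w|-C\varepsilon|w|^2\Big),\end{aligned}$$
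with $c,C$ independent of $M$. Fix $M$ so large that, for small $\varepsilon$, the right side is at least $c\int\omega|w|^2$.

Since $A_0L=B^T$, $S-A_0=O(\varepsilon)$ and $S'=O(\omega)$, we have $(w\cdot SL)_x=Y+O(\varepsilon|w_x|+\omega|w|)$. Using $\omega\le C\varepsilon$, we get
$$-\langle SL\,\partial KY,w\rangle\ge\langle KY,Y\rangle-C\varepsilon\|w_x\|^2-C\|w_x\|\Big(\varepsilon\int\omega|w|^2\Big)^{1/2}.$$
Adding the two bounds and applying Young's inequality gives
$$\langle S\mathcal Mw,w\rangle\ge\langle KY,Y\rangle-C\varepsilon\|w_x\|^2.$$

*Second term.* We have $(\mathcal Mw)_x=(Aw_x)_x+L(1-K)Y$. Since $A_0A$ is symmetric and $A_0L=B^T$,
$$\langle A_0(\mathcal Mw)_x,w_x\rangle\ge\langle(1-K)Y,Y\rangle-C\varepsilon\|w_x\|^2.$$

*Third term.* By (2.2), $\|\partial KY\|\le\|Y\|$ and Young's inequality,
$$\langle J\mathcal Mw,w_x\rangle\ge c\|w_x\|^2-C\|Y\|^2.$$

In the sum, $K$ cancels:
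$$(\mathcal Mw,w)_1\ge(1-C\eta)\|Y\|^2+(c\eta-C\varepsilon)\|w_x\|^2 .$$
This proves (3.1) for $k=1$.

For $k>1$, set $(v,w)_k=\sum_{j=0}^{k-1}(\partial^jv,\partial^jw)_1$ and use $\partial^j\mathcal Mw=\mathcal M\partial^jw+[\partial^j,\mathcal F]w_x$. Commutators occur only for $j\ge1$. By (2.10) they contribute at most $C\varepsilon\|w_x\|_{H^{k-1}}^2$, which is absorbed. ∎

## 4. The flux controls the perturbation

Define
$$\theta(u)=-\frac{K(Bu)(0)}{Q(0)}=\langle\psi,u\rangle,\qquad\psi=-\frac{e^{-|x|}B^T}{2Q(0)}.$$
Then $\psi,\psi'\in L^1\cap L^\infty$ and $\theta(U')=1$.

**Lemma 3.** *For $u\in H^2$ and $p\in\{2,\infty\}$,*
$$\|u-\theta(u)U'\|_p\lesssim\|\mathcal Fu\|_{W^{1,p}}.$$

*Proof.* Put $z=\mathcal Fu$ and $m=K(Bu)\in H^4$. The matrix $D\Phi$ maps $(u,-m')$ to $(z,\,m-m'')$. By (2.3), it maps $(V_\tau,-\mu)$ to $(0,1)$. Hence
$$(u,-m')=(m-m'')\,(V_\tau,-\mu)+(D\Phi)^{-1}(z,0).\tag{4.1}$$
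The last component reads
$$\mu m''+m'-\mu m=h,\qquad\|h\|_{W^{1,p}}\lesssim\|z\|_{W^{1,p}}.$$
The case $u=U'$ shows that $Q$ solves the homogeneous equation, that is, $\mu(\rho'+\rho^2)+\rho=\mu$. Therefore $\nu=m'-\rho m\in H^3$ satisfies
$$\mu\nu'+(1+\mu\rho)\nu=h,\qquad\mu\nu''+(1+\mu\rho+\mu')\nu'=h'-(\mu\rho)'\nu.\tag{4.2}$$

If $v\in H^2$ and $\beta\ge\frac34$ is bounded and continuous, then
$$\|v\|_p\le2\|\mu v'+\beta v\|_p .$$
For $p=2$, multiply by $v$, integrate, and use $|\mu'|\le\frac14$. For $p=\infty$, evaluate at a maximum of $|v|$. By (2.7), this bound applies to both equations in (4.2), so $\|\nu\|_{W^{1,p}}\lesssim\|z\|_{W^{1,p}}$.

Subtracting $\theta(u)U'$ from $u$ does not change $z$, so we may assume $m(0)=0$. Then
$$m(x)=\int_0^x\exp\Big(\int_\xi^x\rho\Big)\,\nu(\xi)\,d\xi .$$
Since $\rho(+\infty)<0<\rho(-\infty)$, the kernel decays exponentially in $|x-\xi|$ for $\xi$ between $0$ and $x$. Thus $\|m\|_p\lesssim\|\nu\|_p$. From $m'=\nu+\rho m$ we get $\|m\|_{W^{2,p}}\lesssim\|\nu\|_{W^{1,p}}$, and (4.1) finishes the proof. ∎

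## 5. Linear decay

The operator $\mathcal M$ is $A\partial$ plus an operator of order zero, so $T(t)=e^{-t\mathcal M}$ exists by (E1). By Proposition 2 and density, for $1\le k\le4$ it is a contraction for $(\cdot,\cdot)_k$, and
$$\int_0^\infty\|\partial T(t)w\|_{H^{k-1}}^2\,dt\le C\|w\|_{H^k}^2.\tag{5.1}$$

**Proposition 4.** *For $t\ge0$,*
$$\|T(t)\mathcal Mw\|_{H^{k-1}}\lesssim(1+t)^{-1/2}\|w\|_{H^k}\qquad(k=3,4),\tag{5.2}$$
$$\|T(t)\mathcal Fu\|_{H^3}\lesssim(1+t)^{-1/4}\|u\|_{L^1\cap H^3},\tag{5.3}$$
$$\|T(t)w\|_{W^{1,\infty}}\lesssim(1+t)^{-1/4}\|w\|_{H^3}.\tag{5.4}$$

*Proof.* The function $e(t)=(T(t)\mathcal Mw,T(t)\mathcal Mw)_{k-1}$ is nonincreasing. Since $T(t)\mathcal Mw=\mathcal F\partial T(t)w$, (5.1) gives
$$(1+t)e(t)\le e(0)+\int_0^te\lesssim\|w\|_{H^k}^2.$$
This is (5.2).

For (5.3), let $\lambda=(1+t)^{-1/2}$ and $v=(e^{-\lambda x}\mathbf 1_{x>0})*u$, so that $u=\lambda v+v_x$. Young's inequality gives $\|v\|\le\lambda^{-1/2}\|u\|_1$, and Plancherel's theorem gives $\|v_x\|_{H^3}\le\|u\|_{H^3}$. Since $\mathcal Fu=\lambda\mathcal Fv+\mathcal Mv$, (5.2) yields
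$$\|T(t)\mathcal Fu\|_{H^3}\lesssim\lambda\|v\|_{H^4}\lesssim\lambda^{1/2}\|u\|_{L^1\cap H^3}.$$

For (5.4), let $w\in H^3$. Apply Lemma 3 to $w_x$ with $p=2$, and use $|\theta(w_x)|\lesssim\|w_x\|$:
$$\|w\|_\infty^2\le2\int|w||w_x|\lesssim\|w\|\,\|\mathcal Mw\|_{H^1}+\|w_x\|\,\|U'\|_1\|w\|_\infty .$$
Absorb $\|w\|_\infty$ by Young's inequality, and then use (3.1) with $k=2$:
$$\|w\|_{W^{1,\infty}}^2\lesssim\|w\|\,\|\mathcal Mw\|_{H^1}+\|w_x\|_{H^1}^2\lesssim\|w\|_{H^2}\|\mathcal Mw\|_{H^2}.$$
Now replace $w$ by $T(t)w$ and use (5.2) with $k=3$. ∎

Writing $T(t)=T(t/2)T(t/2)$, we also obtain
$$\begin{aligned}\|T(t)\mathcal Fu\|_{W^{1,\infty}}&\lesssim(1+t)^{-1/2}\|u\|_{L^1\cap H^3},\\ \|T(t)\mathcal Mw\|_{W^{1,\infty}}&\lesssim(1+t)^{-3/4}\|w\|_{H^4}.\end{aligned}\tag{5.5}$$

## 6. Nonlinear decay

By (E1) there is a unique local solution with $\tilde u-U\in C(H^4)\cap C^1(H^3)$. It continues as long as it stays close in $H^4$ to some translate of $U$. Define
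$$u(x,t)=\tilde u(x+\alpha(t),t)-U(x),\qquad\dot\alpha=-\theta(u),\qquad\alpha(0)=0.$$
This is a scalar ODE for $\alpha$, with a right side that is Lipschitz in $\alpha$ because $\tilde u_x$ is bounded. The perturbation satisfies $u(0)=u_0:=\tilde u_0-U$ and
$$u_t+(\mathcal Fu)_x=\dot\alpha U'+N_x,\qquad N=\dot\alpha u-N_f+L\partial KN_g,\tag{6.1}$$
where
$$N_f=f(U+u)-f(U)-Au,\qquad N_g=g(U+u)-g(U)-Bu.$$
Set
$$\zeta(t)=\sup_{s\le t}\Big[(1+s)^{1/2}\|u(s)\|_\infty+(1+s)^{1/4}\|u(s)\|_{H^4}\Big],\qquad\Lambda=E_0+\zeta(t)^2.$$
We show that $\zeta(t)\lesssim\Lambda$ as long as $\zeta(t)$ is small.

Taylor's formula and Moser's inequalities give $\|N_f\|_{H^4}+\|N_g\|_{H^4}\le C\|u\|_\infty\|u\|_{H^4}$. Since $|\dot\alpha|\lesssim\|u\|_\infty$,
$$\|N(s)\|_{H^4}\lesssim\zeta(t)^2(1+s)^{-3/4}\qquad(s\le t).\tag{6.2}$$

### Step 1: the $L^2$ and $L^\infty$ bounds

Applying $\mathcal F$ to (6.1) gives (1.2) for $z=\mathcal Fu$. Hence, in $H^3$,
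$$z(t)=T(t)\mathcal Fu_0+\int_0^tT(t-s)\mathcal MN(s)\,ds.$$
For $\gamma=\frac12$ and $\gamma=\frac34$ we have
$$\int_0^t(1+t-s)^{-\gamma}(1+s)^{-3/4}ds\le C(1+t)^{1/4-\gamma}.$$
So (5.2), (5.3), (5.5) and (6.2) give
$$\|z(t)\|_{H^3}\lesssim\Lambda(1+t)^{-1/4},\qquad\|z(t)\|_{W^{1,\infty}}\lesssim\Lambda(1+t)^{-1/2}.$$
Pairing (6.1) with $\psi$ gives
$$\tfrac{d}{dt}\theta(u)+\theta(u)=\langle\psi',z-N\rangle,$$
and therefore $|\theta(u(t))|\lesssim\Lambda(1+t)^{-1/2}$. By Lemma 3,
$$\|u(t)\|\lesssim\Lambda(1+t)^{-1/4},\qquad\|u(t)\|_\infty+|\dot\alpha(t)|\lesssim\Lambda(1+t)^{-1/2}.\tag{6.3}$$

### Step 2: the $H^4$ bound

We use Proposition 2 again, with the top-order symmetrizer evaluated at $U+u$. Put
$$\delta=\varepsilon+\|u\|_{H^4}+|\dot\alpha|,\qquad\Gamma=A(U+u)-A-\dot\alpha I,\qquad\Delta=A_0(U+u)-A_0 .$$
By (6.1), $\|u_t\|_\infty\le C\delta$. So $\Gamma,\Gamma_x,\Delta,\Delta_x,\Delta_t$ are all $O(\delta)$ in $L^\infty$. Also
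$$N_x+\Gamma u_x=-\big[A(U+u)-A-DA(U)u\big]U'+L(K-1)N_g,$$
and the right side has $H^4$ norm at most $C\delta\|u\|_{H^4}$.

Differentiate (6.1) three times, using (2.10) and $\|[\partial^3,\Gamma]u_x\|_{H^1}\le C\|u\|_{H^4}^2$. For $v=\partial^3u$ we obtain
$$v_t+\mathcal Mv+\Gamma v_x=h,\qquad\|h\|_{H^1}\le C\delta\|u\|_{H^4}+C|\dot\alpha|.$$
The energy $\mathcal E=(v,v)_1+\langle\Delta v_x,v_x\rangle$ is equivalent to $\|v\|_{H^1}^2$. Differentiating it and collecting the remaining terms that contain $v_{xx}$ gives
$$\tfrac12\dot{\mathcal E}=-(\mathcal Mv,v)_1-\langle\Sigma v_{xx},v_x\rangle+O\big(\delta\|v\|_{H^1}^2+\|h\|_{H^1}\|v\|_{H^1}\big),$$
where
$$\Sigma=A_0\Gamma+\Delta(A+\Gamma)=A_0(U+u)\big(A(U+u)-\dot\alpha I\big)-A_0A.$$
The matrix $\Sigma$ is symmetric and $\Sigma_x=O(\delta)$, so $\langle\Sigma v_{xx},v_x\rangle=O(\delta\|v_x\|^2)$. By (3.1),
$$\tfrac12\dot{\mathcal E}\le-c\|v_x\|^2+C\delta\|u\|_{H^4}^2+C|\dot\alpha|\,\|u\|_{H^4}.$$
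To justify this for $v\in C(H^1)$, mollify $v$ in $x$ and integrate in time. The extra commutators tend to zero boundedly in $H^1$ by Friedrichs' lemma, because the coefficients are Lipschitz.

Since $\|u\|_{H^4}^2\le C(\|v_x\|^2+\|u\|^2)$, for small $\delta$ we conclude that
$$\dot{\mathcal E}+c\,\mathcal E\le C\big(\|u\|^2+\dot\alpha^2\big).$$
Gronwall's inequality and (6.3) give $\|u(t)\|_{H^4}\lesssim\Lambda(1+t)^{-1/4}$.

### Step 3: closing the estimate

We have shown that $\zeta\lesssim E_0+\zeta^2$ while $\zeta$ is small. The function $\zeta$ is continuous and $\zeta(0)\lesssim E_0$. For small $E_0$, the solution is therefore global and $\zeta(t)\lesssim E_0$ for all $t$.

This gives the stated bounds on $\dot\alpha$ and on $u$ in $H^4$, $L^2$ and $L^\infty$. The $L^p$ bounds follow by interpolation. Finally,
$$\tilde q(\cdot+\alpha)-Q=-\partial K\big(g(U+u)-g(U)\big).$$
The operator $\partial K$ has an integrable kernel, and $\partial^2K=K-1$. So it maps $H^4$ to $H^5$, and $L^p$ to $W^{1,p}$ uniformly in $p$. This gives the bounds on $\tilde q$. Only the bound on $\alpha$ remains.

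## 7. The shift is bounded

We test (6.1) against a function that follows the incoming characteristics. Superscripts $\pm$ denote values at $u_\pm$.

By (2.4), the direction of $u_--u_+$ is within $O(\varepsilon)$ of that of $r_i(u_*)$. Hence there is a row vector $\ell$ with
$$\ell(u_+-u_-)=1,\qquad\ell r_j^-=0\ \ (j<i),\qquad\ell r_j^+=0\ \ (j>i).$$
In the expansions $\ell=\sum_j(\ell r_j^\pm)l_j^\pm$, only modes with $\pm a_j^\pm<0$ occur.

Fix $t>0$ and put $R=(1+t)^{1/2}$. Let $\kappa$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $0\le s\le t$, define
$$\varphi(x,s)=\sum_j(\ell r_j^\pm)\,l_j^\pm\,\kappa\Big(\frac{|x|-|a_j^\pm|(t-s)}{R}\Big)\qquad(\pm x\ge0).$$
This function equals $\ell$ for $|x|\le R$, is smooth, and has compact support. It satisfies $\varphi_s+\varphi_xA^\pm=0$ for $\pm x\ge0$, and
$$\|\varphi\|_\infty\lesssim1,\qquad\|\varphi_x\|\lesssim R^{-1/2},\qquad\|\varphi_{xx}\|\lesssim R^{-3/2},\qquad\|\varphi(\cdot,t)\|\lesssim R^{1/2}.$$
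Since $\int\ell U'=1$, equation (6.1) gives
$$\frac d{ds}\int\varphi u-\dot\alpha=\dot\alpha\int(\varphi-\ell)U'+\int\varphi_x(A-A^\pm)u+\int\varphi_{xx}LK(Bu)-\int\varphi_xN .$$
The first two integrands on the right vanish for $|x|\le R$, and $U'$ and $A-A^\pm$ decay exponentially. By §6, for some $\gamma=\gamma(U)>0$ the right side is, in absolute value,
$$\lesssim E_0\Big(e^{-\gamma R}+R^{-3/2}(1+s)^{-1/4}+R^{-1/2}(1+s)^{-3/4}\Big).$$
Because $1+t=R^2$, its integral over $[0,t]$ is $\lesssim E_0$. Therefore
$$|\alpha(t)|\lesssim E_0+\|u_0\|_1+R^{1/2}\|u(t)\|\lesssim E_0 .$$
This completes the proof of the theorem. ∎
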